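\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{array}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}

\title{Symmetric, self-polar $(n_4)$ configurations with integer coordinates exist for all $n\ge21$ except $22$ and $26$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

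\begin{abstract}
A geometric $(n_4)$ configuration consists of $n$ points and $n$ lines of the real projective plane, each incident with exactly four objects of the other kind. Lu recently closed the existence problem for these configurations by constructing a $(23_4)$ configuration. His example has integer coordinates, is self-polar, and has a Klein four-group of symmetries.

We determine all $n\ge21$ for which an $(n_4)$ configuration with these three properties exists. One exists, and can be chosen connected, unless $n$ is $22$ or $26$, two values that Lu had excluded. For every $n\ge42$ there are infinitely many, up to projective equivalence. For every $n\ge21$ with $n\equiv1\pmod4$ and $n\ne29$ there is one with eight symmetries. It follows that Lu's bound of four symmetries for primes $n\equiv3\pmod4$ is attained at every such prime $n\ge23$. The main construction joins two sheared copies of a chain of Fibonacci vectors. The existence proofs are elementary and use no computer.
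\end{abstract}

\section{Introduction}\label{sec:intro}

A set of $n$ points and $n$ lines in the real projective plane is a \emph{geometric $(n_k)$ configuration} if each of the points is on exactly $k$ of the lines and each of the lines passes through exactly $k$ of the points. Gr\"unbaum's book \cite{Gru09} is the standard reference. Besides asking for which $n$ such configurations exist, one can ask which symmetries they can have and whether they can be drawn with rational coordinates. For $k=3$ the rationality question was studied by Sturmfels and White \cite{SW90}.

For $k=4$, configurations exist exactly when $n\ge18$ and $n\ne19$. This was established in many steps after the $(21_4)$ configuration of Gr\"unbaum and Rigby \cite{GR90}. Gr\"unbaum's constructions \cite[Ch.~3]{Gru09} left finitely many values. Most of these were decided by Bokowski and Schewe \cite{BS13}, by Bokowski and Pilaud \cite{BP15,BP16}, and by Cuntz \cite{Cun18}. The last value, $n=23$, was settled by Lu \cite{Lu26}, who reports that Strinz found the same example independently. Many of the earlier constructions rest on regular polygons or on the solution of polynomial systems, and produce irrational coordinates.

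Lu's theorem says more than that a $(23_4)$ configuration exists. His first configuration \cite[Theorem~1(A) and Section~3.1]{Lu26} has integer homogeneous coordinates. It is \emph{self-polar}: a polarity exchanges its points and its lines. It is also \emph{Klein-symmetric}: its group of projective symmetries contains a Klein four-group. Lu also classified by computer the Klein-symmetric $(22_4)$ and $(26_4)$ configurations, and found that none of them can be defined over $\QQ$ \cite[Section~7]{Lu26}. So a rational example exists at only one of the three orders he examined. We show that the other two are the only exceptions from $21$ on.

\begin{theorem}\label{thm:main}
Let $n\ge21$.
\begin{enumerate}
\item[(a)] If $n\notin\{22,26\}$, there is a connected geometric $(n_4)$ configuration that has integer homogeneous coordinates, is self-polar, and is Klein-symmetric.
\item[(b)] If $n\ge42$, there are infinitely many such configurations, no two of which are projectively equivalent.
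\end{enumerate}
\end{theorem}

Cuntz's $(22_4)$ and $(26_4)$ configurations are Klein-symmetric \cite[Section~7]{Lu26}. With Lu's classification, Theorem~\ref{thm:main} therefore gives the following.

\begin{corollary}\label{cor:complete}
A Klein-symmetric geometric $(n_4)$ configuration exists for every $n\ge21$. For $n\ge21$, one with rational coordinates exists if and only if $n\notin\{22,26\}$.
\end{corollary}

In one residue class the symmetry group can be doubled.

\begin{theorem}\label{thm:eight}
Let $n\ge21$, $n\equiv1\pmod4$ and $n\ne29$. There is a connected, self-polar geometric $(n_4)$ configuration with integer homogeneous coordinates that is invariant under the symmetry group of a square.
\end{theorem}

For a prime $n\equiv3\pmod4$, Lu proved that an $(n_4)$ configuration has at most four symmetries \cite[Theorem~3]{Lu26}. He showed that the bound is attained at $23$, and named $31$ and $43$ as the next cases to study. Our constructions attain it at all of these primes from $23$ on.

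\begin{corollary}\label{cor:primes}
Let $n\ge23$ be a prime other than $29$. The largest order of the symmetry group of an $(n_4)$ configuration with rational coordinates is $4$ if $n\equiv3\pmod4$, and $8$ if $n\equiv1\pmod4$. If $n\not\equiv5\pmod8$, no real $(n_4)$ configuration has a larger group.
\end{corollary}

We start from two features of Lu's example: its orbit structure \cite[Section~6.1]{Lu26}, and a polarity that exchanges two of the three involutions. Joining affine copies of a deficient configuration by new lines is a method of Gr\"unbaum \cite[Section~3.3]{Gru09}; see also \cite{BGP21}. Lines that take two points from each of two copies appear in the $(38_4)$ configuration of \cite{BP16}. Continuous families of real $(n_4)$ configurations were constructed by Berman \cite{Ber06} and, from Poncelet polygons, in \cite{BGRT24}. Lu found a rational family at $n=23$ whose general member has no symmetry \cite[Section~8]{Lu26}. The new step here is a doubling that keeps the polarity, the group and the rationality together, applied to chains that can have any length.

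Section~\ref{sec:background} encodes a configuration by a short list of pairs of rational numbers. Section~\ref{sec:small} treats ten small orders and proves Theorem~\ref{thm:eight}. Section~\ref{sec:doubling} describes the doubling, Section~\ref{sec:chains} proves Theorem~\ref{thm:main}, and Section~\ref{sec:symmetry} proves Corollary~\ref{cor:primes}. Theorems~\ref{thm:main} and~\ref{thm:eight} do not depend on any earlier result.

\section{Background}\label{sec:background}

We write $(x{:}y{:}z)$ for points, $[a{:}b{:}c]$ for the line $ax+by+cz=0$, and $(u,v)$ for the point $(u{:}v{:}1)$. The \emph{Levi graph} of a set of points and lines is its bipartite incidence graph, and the set is \emph{connected} if this graph is. Let $V$ be the Klein four-group of maps $(u,v)\mapsto(\pm u,\pm v)$.

We use two kinds of polarity $\pi$, with positive rational coefficients:
\[
\text{\emph{diagonal:}}\quad (x{:}y{:}z)\mapsto[\alpha x:\beta y:\gamma z],
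\qquad\qquad
\text{\emph{crossed:}}\quad (x{:}y{:}z)\mapsto[y:x:\gamma z].
\]
Both send $V$-orbits of points to $V$-orbits of lines. Two points $p=(u,v)$ and $q=(u',v')$, possibly equal, are \emph{adjacent}, or \emph{neighbours}, if for some choice of sign
\begin{equation}\label{eq:adj}
|\alpha uu'\pm\beta vv'|=\gamma\quad\text{(diagonal case)},
\qquad\qquad
|uv'\pm u'v|=\gamma\quad\text{(crossed case)}.
\end{equation}
This says that the line $\pi(p)$ meets the orbit $Vq$. If all four coordinates are nonzero, it then contains exactly one point of $Vq$.

\begin{definition}
A \emph{diagram} consists of a polarity $\pi$ as above, a finite set $X$ of points with positive rational coordinates, and the following data.
\begin{enumerate}
\item[(D1)] A set of \emph{ties}. A tie is an equation $u=r$, $v=r$ or $u/v=r$ that is satisfied by exactly two elements of $X$. The third kind is allowed only if $\pi$ is diagonal.
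\item[(D2)] Either no \emph{marked} elements, or exactly two. In the second case $\pi$ must be crossed, and no marked element may share its slope $v/u$ with another element of $X$.
\end{enumerate}
We require two conditions.
\begin{enumerate}
\item[(D3)] If $\pi$ is crossed, $rr'\ne\gamma$ for all ties $u=r$ and $v=r'$. If $\pi$ is diagonal, the values $r,r'$ of two ties of the same kind, possibly equal, satisfy $\alpha rr'\ne\gamma$, $\beta rr'\ne\gamma$ or $\alpha rr'\ne\beta$, for the three kinds respectively.
\item[(D4)] For each $p\in X$, the number of its neighbours in $X$ plus the number of ties it satisfies is $3$ if $p$ is marked, and $4$ otherwise.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:diagram}
A diagram with $\tau$ ties determines a $V$-invariant $(n_4)$ configuration with integer homogeneous coordinates that is self-polar under $\pi$. Here $n=4|X|+2\tau$ if there are no marks, and $n=4|X|+2\tau+5$ otherwise.
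\end{lemma}

\begin{proof}
Let $\cL$ consist of the $4|X|$ lines of $\pi(VX)$ and two \emph{tie lines} for each tie, namely $x=\pm rz$, $y=\pm rz$ or $x=\pm ry$ according to its kind. If there are marks, add the line $z=0$ and the four \emph{central lines} that join the origin to the points in the orbits of the marked elements. These are $n$ distinct rational lines. Let $\cP$ be the set of their poles. Both sets are $V$-invariant and $\pi$ exchanges them, so it suffices to show that each line of $\cL$ contains exactly four points of $\cP$.

For $p\in X$, the line $\pi(p)$ contains one point of $VX$ for each neighbour of $p$. It contains the pole of any other line $m\in\cL$ if and only if $p\in m$. This happens once for each tie that $p$ satisfies, and once more if $p$ is marked. By (D4) the total is four.

A tie line contains four points of $VX$ by (D1). The pole of a tie line has exactly one zero coordinate. For example, the pole of $x=rz$ is $(\gamma:0:-\alpha r)$ in the diagonal case and $(0:\gamma:-r)$ in the crossed case. Substituting these poles shows that (D3) is precisely the condition that none of them lies on a tie line. This finishes the proof if there are no marks.

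If there are marks, the five further poles are the origin and the four points at infinity of the central lines. None of them lies on a tie line, since the tie lines are now horizontal or vertical and miss the origin. By polarity, the five further lines contain no pole of a tie line. Hence $z=0$ contains exactly four points of $\cP$. By (D2), a central line contains the origin, one point at infinity and exactly two points of $VX$.
\end{proof}

\begin{lemma}\label{lem:connected}
Consider a $V$-invariant set of points and lines whose Levi graph has a connected quotient by $V$. If two different involutions of $V$ each fix one of the points or lines, then the set is connected.
\end{lemma}

\begin{proof}
The group $V$ permutes the components of the Levi graph transitively. Since $V$ is abelian, all components have the same stabilizer. This stabilizer contains two different involutions, so it is $V$.
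\end{proof}

\begin{lemma}\label{lem:criterion}
The configuration of a diagram is connected if the following three conditions hold.
\begin{enumerate}
\item[(i)] Adjacencies and ties together connect $X$.
\item[(ii)] Three elements of $X$ are pairwise adjacent, or two are both adjacent and tied.
\item[(iii)] There are marks, or there are ties of two kinds.
\end{enumerate}
\end{lemma}

\begin{proof}
In the quotient by $V$, an adjacency between $p$ and $q$ joins $Vp$ to $\pi(Vq)$ and $Vq$ to $\pi(Vp)$. A tie gives paths from $Vp$ to $Vq$ and from $\pi(Vp)$ to $\pi(Vq)$. By (ii), some $Vp$ is joined to $\pi(Vp)$ by a path. By (i), all the orbits $Vq$ and $\pi(Vq)$ then lie in one component, and the remaining orbits are joined to these. Finally, the origin is fixed by all of $V$, and tie lines of different kinds are fixed by different involutions. So (iii) allows us to apply Lemma~\ref{lem:connected}.
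\end{proof}

\section{Explicit configurations}\label{sec:small}

\subsection{Ten small orders}

\begin{proposition}\label{prop:table}
Theorem~\ref{thm:main}(a) holds for $n\in\{23,24,27,28,30,31,32,35,36,38\}$.
\end{proposition}

\begin{proof}
Table~\ref{tab:small} gives the data. Evaluating \eqref{eq:adj} on the pairs from $X$, including the pairs $p=q$, gives exactly the adjacencies in the last column. This takes at most $28$ evaluations in each row. Conditions (D1)--(D4) and the hypotheses of Lemma~\ref{lem:criterion} can then be read from the table, and Lemmas~\ref{lem:diagram} and~\ref{lem:criterion} apply.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}ll L{4.9cm} L{3.3cm} L{3.2cm}@{}}
\toprule
$n$ & $\gamma$ & $X$ (crossed polarity) & ties & adjacent pairs\\
\midrule
23 & $6$ & $(1,1)$, $(5,1)$, $(4,2)^*$, $(9,3)^*$ & $v=1$ & 12, 13, 14, 23, 24, 34\\[3pt]
27 & $1$ & $(1,2)$, $(1,3)$, $(2,3)^*$, $(2,5)^*$ & $u=1,2$; \ $v=3$ & 12, 13, 14, 24\\[3pt]
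31 & $1$ & $(1,2)$, $(1,3)^*$, $(2,3)$, $(2,5)$, $(3,5)^*$ & $u=2$; \ $v=3,5$ & 12, 13, 14, 15, 24, 35\\[3pt]
35 & $32$ & $(2,2)$, $(1,15)$, $(1,17)$, $(3,13)^*$, $(3,19)^*$, $(4,28)$, $(4,36)$ & $u=4$ & 12, 13, 14, 15, 23, 24, 26, 35, 37, 46, 57, 67\\[3pt]
36 & $7$ & $(1,2)$, $(2,3)$, $(3,1)$, $(2,1)$, $(3,2)$, $(1,3)$ & \mbox{$u=1,2,3$}; \ \mbox{$v=1,2,3$} & 12, 13, 23, 45, 46, 56\\
\midrule
$n$ & $\alpha,\beta,\gamma$ & $X$ (diagonal polarity) & ties & adjacent pairs\\
\midrule
24 & $1,2,5$ & $(1,1)$, $(1,2)$, $(3,1)$, $(3,2)$ & $u=1,3$; \ $v=1,2$ & 12, 13, 24, 34\\[3pt]
28 & $1,33,396$ & $(11,1)$, $(11,3)$, $(33,1)$, $(9,3)$, $(18,6)$ & $u=11$; \ $v=1,3$; \ \mbox{$u/v=3$} & 13, 15, 24, 25, 34, 35\\[3pt]
30 & $2,1,45$ & $(1,1)$, $(1,5)$, $(2,1)$, $(10,5)$, $(15,15)$ & $u=1$; \ $v=1,5$; \ \mbox{$u/v=1,2$} & 15, 24, 25, 34, 35\\[3pt]
32 & $5,33,1155$ & $(11,4)$, $(3,10)$, $(11,10)$, $(33,5)$, $(9,5)$, $(33,2)$ & \mbox{$u=11,33$}; \ \mbox{$v=5,10$} & 12, 14, 15, 24, 26, 35, 36, 56\\[3pt]
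38 & $4,7,224$ & $(6,2)$, $(6,8)$, $(7,1)$, $(7,4)$, $(14,2)$, $(14,8)$ & \mbox{$u=6,7,14$}; \ \mbox{$v=2,8$}; \ \mbox{$u/v=7,\frac74$} & 14, 16, 23, 25, 34\\
\bottomrule
\end{tabular}
\caption{Ten diagrams. An asterisk denotes a marked element. The entry $ij$ in the last column means that the $i$th and $j$th elements of $X$ are adjacent.}
\label{tab:small}
\end{table}

For instance, in the row $n=30$ the point $(1,5)$ is adjacent to $(10,5)$ because $20+25=45$, and to $(15,15)$ because $75-30=45$. It satisfies the ties $u=1$ and $v=5$, which makes four. The row $n=23$ is Lu's integral configuration in rescaled coordinates, included for completeness.

\subsection{Proof of Theorem \ref{thm:eight}}

Let $F_i$ denote the Fibonacci numbers, with $F_{-1}=1$, $F_0=0$ and $F_1=1$.

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Write $n=4m+5$, so that $m\ge4$ and $m\ne6$. Take the crossed polarity with $\gamma=F_m$, and let
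\[
X=\{p_i=(F_i,F_{m-i}):1\le i\le m-1\}.
\]
Use the ties $u=1$ and $v=1$, which are satisfied by $p_1,p_2$ and by $p_{m-2},p_{m-1}$ respectively. Mark $p_1$ and $p_{m-1}$. The slopes of the $p_i$ decrease strictly and $F_m\ne1$, so (D1)--(D3) hold.

We claim that $p_i$ and $p_j$ are adjacent exactly when $|i-j|\in\{1,2\}$. Let $d=j-i\ge0$ and $w=F_iF_{m-j}$. The standard identity
\[
F_jF_{m-i}-(-1)^dF_iF_{m-j}=F_dF_m
\]
shows that the two absolute values in \eqref{eq:adj} are $F_dF_m$ and $|F_dF_m+2(-1)^dw|$. For $d=1,2$ the first one equals $F_m$. For $d\ge3$ both exceed $F_m$, because $F_d\ge2$ and $2w\le2F_{m-d-1}<F_m$.

For $d=0$, adjacency means $F_m=2F_iF_{m-i}$. Put $\rho_i=F_{i-1}/F_i$. The addition formula gives $F_m=F_iF_{m-i}(1+\rho_i+\rho_{m-i})$, so we would have $\rho_i+\rho_{m-i}=1$. But $\rho_1=0$, $\rho_2=1$, $\rho_3=\frac12$, and $\frac12<\rho_i<1$ for $i\ge4$. This forces $m=3$ or $m=6$, and the claim follows.

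The claim gives (D4). Lemmas~\ref{lem:diagram} and~\ref{lem:criterion} now give a connected configuration with $4(m-1)+4+5=n$ points. The reflection $(u,v)\mapsto(v,u)$ preserves the diagram and commutes with $\pi$. Together with $V$ it generates the symmetry group of a square.
\end{proof}

\section{Doubling by a shear}\label{sec:doubling}

From now on $\pi$ is crossed. We call a point $(u,v)$ \emph{axial} if $v=0$.

\begin{definition}
A \emph{half} consists of a rational number $\gamma>0$ and a finite set $H$ of rational points $(u,v)$ with $u>0$ and $v\ge0$, such that the following hold.
\begin{enumerate}
\item[(H1)] The elements of $H$ have distinct first coordinates, and the non-axial ones have distinct slopes.
\item[(H2)] The adjacency graph of $H$ has no loops, is connected, and contains a triangle.
\item[(H3)] There is an axial element. Each axial element has exactly two neighbours, and each other element has two, three or four.
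\end{enumerate}
The \emph{deficiency} of a non-axial element is four minus its number of neighbours. Let $\Delta$ be the sum of the deficiencies, and let $k$ be the number of elements of deficiency two. If $H$ has $c$ non-axial and $b$ axial elements, its \emph{weight} is
\[
N=8c+4b+2\Delta .
\]
\end{definition}

Most of our halves come from sets for which only one sign in \eqref{eq:adj} has to be checked.

\begin{definition}
A \emph{template} is a finite set $T$ of rational vectors $(u,v)$, each with $v>0$ or $v=0<u$, such that no two non-axial elements are parallel and the graph defined by $|\det(p,q)|=1$ satisfies (H2) and (H3).
\end{definition}

If $T$ is a template and $s$ is a large rational number, then
\[
T_s=\{(u+sv,v):(u,v)\in T\}
\]
is a half with $\gamma=1$ and the same graph. Indeed, the shear preserves determinants, and for large $s$ it makes the first coordinates positive and distinct. The sum $uv'+u'v$ tends to infinity with $s$ if neither point is axial, and it has the same absolute value as the determinant otherwise. So $\Delta$, $k$ and $N$ are defined for templates as well.

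\begin{proposition}\label{prop:double}
Let a half or a template be given, and let $\lambda,\mu\in\{0,1\}$ satisfy $k\le\lambda+\mu<\Delta$. In the case of a half, assume $\lambda=0$. Then for
\[
n=N-2\lambda+3\mu
\]
there are infinitely many projectively inequivalent $(n_4)$ configurations with all the properties in Theorem~\ref{thm:main}(a).
\end{proposition}

\begin{proof}
For a template $T$ we put $H=T_s$, with $s$ large. Choose an element $p_0=(u_0,v_0)$ of $H$ if $\lambda=1$, and an element $p_1$ if $\mu=1$. We choose them distinct, of positive deficiency, and so that every element of deficiency two is chosen. The inequalities on $\lambda+\mu$ make this possible.

For a rational number $t>0$ and $p=(u,v)\in H$, put
\[
p^{\pm}=(u,\,|tu\pm v|),\qquad X=\{p^+,p^-:p\in H\}.
\]
We have $p^+=p^-$ exactly when $p$ is axial, so $|X|=2c+b$. If $\lambda=0$, we keep $H$ fixed and take $t$ as a parameter. If $\lambda=1$, we take $s$ as the parameter and put $t=1/(2u_0^2)$.

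\emph{Adjacencies.} Let $p=(u,v)$ and $q=(u',v')$ belong to $H$, and let $\epsilon,\epsilon'$ be signs. The points $p^\epsilon$ and $q^{\epsilon'}$ are adjacent if and only if one of
\[
\Phi=\epsilon'uv'-\epsilon u'v,\qquad\qquad \Psi=2tuu'+\epsilon'uv'+\epsilon u'v
\]
equals $\pm\gamma$. They have the same slope if and only if $\Phi=0$ or $\Psi=0$.

The equation $\Phi=\pm\gamma$ can hold only if $p$ and $q$ are adjacent in $H$. If they are, and $p$ is not axial, it joins each $p^\epsilon$ to exactly one element of the set $\{q^+,q^-\}$. If $p$ is axial, it joins $p^+$ to both $q^+$ and $q^-$. So $\Phi$ gives $p^\pm$ as many neighbours as $p$ has in $H$ when $p$ is not axial, and four neighbours when $p$ is axial.

Next we regard $\Psi$ as a rational function of the parameter. If $\lambda=0$, it is never constant. If $\lambda=1$, then
\[
\Psi=\frac{uu'}{u_0^2}+\epsilon'uv'+\epsilon u'v ,
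\]
where $u$, $u'$ and $u_0$ are nonzero polynomials in $s$ of degree at most one, and $u_0$ has degree one. If $\Psi$ is constant, then $u_0^2$ divides $uu'$, so $u$ and $u'$ are both proportional to $u_0$. No other vector of the template is parallel to the one that gives $p_0$, so $p=q=p_0$. In that case $\Psi=1+(\epsilon+\epsilon')u_0v_0$. This is constant only for $\epsilon'=-\epsilon$, and its value is then $1=\gamma$.

We discard the finitely many values of the parameter at which some nonconstant $\Psi$ equals $0$ or $\pm\gamma$. Then $\Psi$ contributes no adjacency if $\lambda=0$, and only the one between $p_0^+$ and $p_0^-$ if $\lambda=1$. Taking $p=q$ and $\epsilon=\epsilon'$ in $\Psi\ne0$ shows that all elements of $X$ have positive coordinates. By (H1), if $p$ is not axial then $\Phi=0$ only for $q=p$ and $\epsilon'=\epsilon$. Hence no other element of $X$ has the slope of $p^\epsilon$.

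\emph{The diagram.} If $\mu=1$, mark $p_1^+$ and $p_1^-$. Counting neighbours and marks, the two elements of each pair $p^\pm$ now fall short of four by the same amount, which is $0$ or $1$. Exactly $\Delta-\lambda-\mu\ge1$ pairs fall short. Tie each of these pairs by its common first coordinate. Condition (D1) follows from (H1), and (D3) is vacuous because all ties are of the first kind. We obtain a diagram, and by Lemma~\ref{lem:diagram} a configuration with
\[
4(2c+b)+2(\Delta-\lambda-\mu)+5\mu=N-2\lambda+3\mu
\]
points.

\emph{Connectedness.} Let $\cH$ consist of the points $VH$, the lines $\pi(VH)$ and the tie lines. By (H2), its quotient by $V$ is connected. The polar of an axial point is horizontal, so it is fixed by $(u,v)\mapsto(-u,v)$. A tie line is vertical, so it is fixed by $(u,v)\mapsto(u,-v)$. Thus $\cH$ is connected by Lemma~\ref{lem:connected}.

The shear $\phi(u,v)=(u,v+tu)$ fixes every tie line. It satisfies $\phi\pi=\pi\phi^{-1}$ and $VX=\phi(VH)\cup\phi^{-1}(VH)$. So our configuration contains the two connected sets $\phi(\cH)$ and $\phi^{-1}(\cH)$. They share the tie lines, and together they contain $VX$ and $\pi(VX)$. Every remaining point or line is joined to these by a path, so the configuration is connected.

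\emph{Inequivalence.} For a non-axial $(u,v)\in H$, the four collinear points $(u,\pm tu\pm v)$ of the configuration have cross-ratio $(v/tu)^2$ in a suitable order. This is a nonconstant function of $t$. If $\lambda=1$, then at $p_0$ it equals $(2u_0v_0)^2$, a nonconstant function of $s$. A projective equivalence class has only finitely many cross-ratios, so infinitely many classes occur.
\end{proof}

As an example, take the template $\{(1,0),(0,1),(1,1)\}$, with $\lambda=\mu=1$, $s=2$ and $p_0=(2,1)$. Then $t=\frac18$. After multiplying the second coordinates and $\gamma$ by $8$, we get
\[
X=\{(1,1),\ (2,10),\ (2,6),\ (3,11)^*,\ (3,5)^*\},\qquad\gamma=8,
\]
with the ties $u=2$ and $u=3$. This is the diagram of a $(29_4)$ configuration.

\section{Configurations of every order}\label{sec:chains}

\subsection{Fibonacci chains}

Let $f_i=(F_{i-1},F_i)$, so that $f_0=(1,0)$. The recurrence $f_{i+2}=f_{i+1}+f_i$ gives
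\begin{equation}\label{eq:det}
\det(f_i,f_j)=(-1)^iF_{j-i}\qquad(0\le i\le j).
\end{equation}
Thus no two of the $f_i$ are parallel, and $|\det(f_i,f_j)|=1$ exactly when $|i-j|\in\{1,2\}$. Every vector of the chain $f_0,\dots,f_m$ therefore has four neighbours, except near the ends. Different ways of finishing the ends give all residues of $n$ modulo $8$.

\begin{lemma}\label{lem:templates}
There are templates with $\Delta=4$ and the following values of $N$ and $k$.
\[
\begin{array}{@{}l|cccccc@{}}
\text{template} & A_2 & A_m\ (m\ge3) & B_m\ (m\ge3) & C_m\ (m\ge4) & D_m\ (m\ge4) & E\\ \hline
N & 28 & 8m+12 & 8m+24 & 8m+32 & 8m+20 & 56\\
k & 2 & 1 & 1 & 0 & 0 & 0
\end{array}
\]
\end{lemma}

\begin{proof}
An axial vector $(r,0)$ is adjacent to exactly those vectors whose second coordinate is $1/r$. We write $e=(1/F_m,0)$. Each graph described below is connected and contains a triangle.

Let $A_m=\{f_0,\dots,f_m\}$. The only axial element is $f_0$, and its neighbours are $f_1$ and $f_2$. For $m\ge3$, the elements $f_1$, $f_{m-1}$, $f_m$ have deficiencies $1$, $1$, $2$, and the others have deficiency $0$. For $m=2$, both $f_1$ and $f_2$ have deficiency $2$. Here $c=m$ and $b=1$.

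Let $B_m=A_m\cup\{e,\,f_m+e\}$. The vectors $f_m$, $e$ and $f_m+e$ form a triangle. For $1\le i<m$,
\[
\det(f_i,f_m+e)=\pm F_{m-i}-F_i/F_m
\]
is not an integer, so it is neither $0$ nor $\pm1$. Since $F_m>F_i\ge1$ for these $i$, each of the axial vectors $f_0$ and $e$ has exactly two neighbours. The nonzero deficiencies are $1$, $1$, $2$, at $f_1$, $f_{m-1}$ and $f_m+e$. Here $c=m+1$ and $b=2$.

Let $C_m=A_m\cup\{2e,\,\frac12f_m+e,\,\frac12f_m-e\}$. The last two vectors are adjacent to each other, to $f_m$ and to $2e$. Since $2F_{m-2}<F_m<2F_{m-1}$, the number $F_m/2$ is not a Fibonacci number. So $f_0$ and $2e$ have exactly two neighbours each. For the same reason, if $1\le i<m$ then
\[
2\det(f_i,\tfrac12f_m\pm e)=(-1)^iF_{m-i}\mp2F_i/F_m
\]
is not an integer. Hence $f_1$, $f_{m-1}$ and the two vectors $\frac12f_m\pm e$ have deficiency $1$, and the others have deficiency $0$. Here $c=m+2$ and $b=2$.

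For $D_m$, put $g=(f_m+\epsilon f_0)/F_m$ with $\epsilon=\pm1$. By \eqref{eq:det},
\[
F_m\det(g,f_i)=\epsilon F_i-(-1)^iF_{m-i}.
\]
Choose $\epsilon$ so that the two terms have the same sign at $i=\lfloor m/2\rfloor$. Then $|\det(g,f_i)|=1$ for $i=0$ and $i=m$, and we claim that $0<|\det(g,f_i)|<1$ for $0<i<m$. The determinant is nonzero because, for $m\ge4$, the equation $F_i=F_{m-i}$ forces $i=m/2$. For $m\ge5$ we have $F_i+F_{m-i}<F_m$. For $m=4$ the three absolute values are $\frac13,\frac23,\frac13$. This proves the claim.

Now apply to $\{g,f_0,\dots,f_m\}$ a matrix in $\SL_2(\QQ)$ that sends $g$ to $(1,0)$. Change the sign of each vector whose second coordinate is negative, and call the resulting set $D_m$. Its only axial element is the image of $g$. The images of $f_0$, $f_1$, $f_{m-1}$ and $f_m$ have deficiency $1$, and the others have deficiency $0$. Here $c=m+1$ and $b=1$.

Finally, let $E=\{(0,1),(\pm1,2),(\pm1,3),(\frac12,0),(\frac13,0)\}$. Its non-axial elements form two triangles with the common vertex $(0,1)$. Each of the other four vertices has one axial neighbour, and so has deficiency $1$. Here $c=5$ and $b=2$.
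\end{proof}

\begin{lemma}\label{lem:halves}
There are halves with $k=0$ and $\Delta\ge2$ of weights $40$, $44$ and $48$.
\end{lemma}

\begin{proof}
Take the following sets.
\[
\begin{array}{@{}ccllc@{}}
\toprule
N & \gamma & \text{non-axial elements} & \text{axial elements} & \Delta\\
\midrule
40 & 6 & (1,1),\ (5,1),\ (4,2),\ (9,3) & (6,0) & 2\\
44 & 12 & (1,1),\ (9,3),\ (15,3),\ (16,4) & (4,0) & 4\\
48 & 8 & (3,1),\ (5,1),\ (18,2),\ (14,2) & (8,0),\ (4,0) & 4\\
\bottomrule
\end{array}
\]
By \eqref{eq:adj} there are no loops. The non-axial elements form a complete graph in the first row. In the second row only the edge between $(9,3)$ and $(15,3)$ is missing. In the third row they form a $4$-cycle, in the order listed. Each axial element $(r,0)$ is adjacent to the two elements with $v=\gamma/r$. Conditions (H1)--(H3) and the stated values follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

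\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:double} to the templates of Lemma~\ref{lem:templates}. A template with $k=1$ gives the orders $N-2$, $N+1$ and $N+3$. One with $k=0$ gives $N$, and $A_2$ gives $N+1$. We obtain infinitely many configurations of each of the following orders.
\[
\begin{array}{@{}l|cccccccc@{}}
n\bmod8 & 0&1&2&3&4&5&6&7\\ \hline
\text{all such $n$ from} & 56&49&34&51&52&29&46&39\\
\text{template} & E,\,C_m & B_m & A_m & B_m & D_m & A_m & B_m & A_m
\end{array}
\]
The only orders $n\ge42$ missing from this list are $43$, $44$ and $48$. The halves of Lemma~\ref{lem:halves} give $40$, $44$ and $48$ with $\mu=0$, and $43$ with $\mu=1$. This proves (b).

Below $42$ we have obtained $29$, $34$, $37$, $39$ and $40$. Theorem~\ref{thm:eight} gives $21$, $25$, $33$ and $41$. Apart from $22$ and $26$, the remaining orders are the ten in Proposition~\ref{prop:table}. This proves (a).
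\end{proof}

\section{Symmetry groups at prime orders}\label{sec:symmetry}

We use three facts from \cite[Section~4]{Lu26}. An $(n_4)$ configuration contains four points in general position. Its symmetry group is conjugate to a finite subgroup of $\SO(3)$. If $n$ is prime, a symmetry of order $m\ge3$ can exist only when $m=4$ and $n\equiv1\pmod4$, or when $m=8$ and $n\equiv5\pmod8$.

\begin{proof}[Proof of Corollary~\ref{cor:primes}]
The lower bounds are Theorems~\ref{thm:main} and~\ref{thm:eight}. If $n\equiv3\pmod4$, every symmetry has order at most two, so the group has order at most four.

Let $n\equiv1\pmod4$. A finite subgroup of $\SO(3)$ whose elements have orders $1$, $2$ and $4$ has order at most eight. So it is enough to exclude symmetries of order $8$. If $n\not\equiv5\pmod8$, the third fact does so. If the configuration is rational, each symmetry is represented by a rational matrix $M$, because it maps four rational points in general position to rational points. Then $(\operatorname{tr}M)^3/\det M$ is rational. For a symmetry of order $8$ this number would be $(1\pm\sqrt2)^3$.
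\end{proof}

\section{Discussion and future work}\label{sec:future}

Theorem~\ref{thm:main}, with Lu's classification at $22$ and $26$, settles the existence of rational Klein-symmetric $(n_4)$ configurations for $n\ge21$. We have not treated $n=18$ and $n=20$. If no symmetry is required, the orders $22$ and $26$ also remain undecided over $\QQ$. We found neither a construction nor an obstruction for them.

\begin{question}
Are there $(20_4)$, $(22_4)$ and $(26_4)$ configurations with rational coordinates?
\end{question}

Some lower bound on $n$ is needed in Theorem~\ref{thm:main}(b), since Lu showed that there are only finitely many Klein-symmetric configurations of orders $22$, $23$ and $26$. We do not claim that $42$ is the best bound. Our proof also gives infinite families of orders $29$, $34$, $37$, $39$ and $40$.

\begin{question}
For which $n$ are there only finitely many Klein-symmetric $(n_4)$ configurations?
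\end{question}

Corollary~\ref{cor:primes} determines the largest real symmetry group for all primes $n\ge23$ outside one residue class. In that class the facts quoted in Section~\ref{sec:symmetry} allow a dihedral group of order $16$, which cannot occur with rational coordinates.

\begin{question}
For which primes $n\equiv5\pmod8$ is there an $(n_4)$ configuration with sixteen symmetries?
\end{question}

\end{document}
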